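# Approximating the Crossing Number without a Degree Bound: One Edge versus One Handle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial time algorithm that approximates the crossing number of every *near-planar* graph, that is, a planar graph plus one edge, within an absolute constant factor. The previous ratio was $\lfloor\Delta/2\rfloor$, where $\Delta$ is the maximum degree. We also prove that approximating the crossing number of toroidal or projective-planar graphs is at least as hard as approximating Min-UnCut. Together with the recent hardness theorem for that problem, this rules out a constant factor on every closed surface other than the sphere, unless P = NP.

## 1 Introduction

The *crossing number* $\mathrm{cr}(G)$ is the least number of edge crossings in a drawing of $G$ in the plane. Computing it is APX-hard [2]. Its approximation algorithms depend heavily on the maximum degree $\Delta$; the algorithm of Chuzhoy and Tan [6], for instance, has ratio $n^{o(1)}\mathrm{poly}(\Delta)$.

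This dependence already appears for the simplest nonplanar inputs. A graph is *near-planar* if it has the form $H+f$, where $H$ is planar and $f$ is one edge. Riskin [16] determined $\mathrm{cr}(H+f)$ for cubic 3-connected $H$. Gutwenger, Mutzel and Weiskircher [8] showed how to insert $f$ optimally over all planar embeddings of $H$. Hliněný and Salazar [10] proved that this is a $\Delta$-approximation, and the ratio was later halved.

**Theorem 1.1** (Cabello and Mohar [3, 4]). *The crossing number of a near-planar graph can be approximated within $\lfloor\Delta/2\rfloor$ in polynomial time. Computing it exactly is NP-hard.*

Near-planar graphs embed in the torus, and for surfaces the following is known.

**Theorem 1.2** (Chimani, Hliněný and Salazar [5]). *For graphs embeddable in a fixed orientable surface, the crossing number can be approximated in polynomial time within a factor $O(\Delta^4)$.*

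The authors of [5] remark that it seems difficult to avoid the dependence on $\Delta$.

**The role of the maximum degree.** We decide, for both theorems, whether the degree can be removed from the ratio. The answers are opposite. Recall that *Min-UnCut* asks for a 2-colouring of the vertices of a graph with the fewest monochromatic edges.

**Theorem 1.3 (Main Theorem).**

*(a) There are an absolute constant $c$ and a randomized polynomial time algorithm that, given a near-planar multigraph $G$, outputs a drawing of $G$ which with high probability has at most $c\cdot\mathrm{cr}(G)$ crossings.*

*(b) Let $\Sigma$ be a closed surface other than the sphere. A polynomial time $\rho$-approximation of the crossing number for simple graphs embedded in $\Sigma$ yields a polynomial time $2\rho$-approximation for Min-UnCut.*

A recent preprint [15] proves that Min-UnCut is NP-hard to approximate within every constant. This was previously known under the Unique Games Conjecture [11]. Our reduction uses neither result. Combined with either one, it shows that the ratio in Theorem 1.2 must depend on $\Delta$, even on the torus.

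Part (a) needs drawings in which edges of $H$ cross each other. Mohar [14], Cabello and Mohar [4] and Hliněný [9] built examples in which $f$ forces the outside of a heavy cycle to be turned over onto its inside. We show that a sequence of such folds always gives a nearly optimal drawing, and that a good sequence can be found efficiently.

Section 2 fixes the terminology. Section 3 states the intermediate results and derives Theorem 1.3 from them. Sections 4–7 contain the proofs for part (a), Section 8 contains the reduction for part (b), and Section 9 lists some open questions.

## 2 Preliminaries

### 2.1 Drawings and distances

Graphs may have parallel edges and loops, and we draw them on the sphere. If $K$ is a subgraph of $H$, the *bridges* of $K$ are the closures of the components of the point set $H\setminus K$. Their vertices on $K$ are their *attachments*.

The *length* of a curve with respect to a drawing is the number of times it crosses edges. Such curves avoid crossing points and, unless stated otherwise, contain no vertex in their interior. This defines a distance between faces, which is the distance in the dual graph. In a plane graph, two faces at distance $d$ are separated by $d$ edge-disjoint cycles.

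Our randomized algorithms return a valid object or report failure. "With high probability" means that the failure probability is exponentially small, so we may assume that polynomially many calls all succeed.

**Lemma 2.1.** *It suffices to prove Theorem 1.3(a) for $G=H+f$ with $H$ planar, loopless and 2-connected.*

*Proof.* We find $f=st$ by trying all edges, and we may assume that $H=G-f$ is connected. Let $B_1,\dots,B_n$ be the blocks along an $s$–$t$ path, where $B_i$ is entered at $x_{i-1}$ and left at $x_i$. Put $G_i=B_i+x_{i-1}x_i$.

An optimal drawing of $G$ gives a drawing of $G_i$ in which the new edge follows $f$ and a path outside $B_i$. Once self-crossings are removed, every crossing involves $B_i$. Hence $\sum_i\mathrm{cr}(G_i)\le2\,\mathrm{cr}(G)$.

Conversely, drawings of the $G_i$ can be glued at the vertices $x_i$ so that consecutive new edges are neighbours in the rotation. These edges then merge into $f$. The other blocks are added without crossings. ∎

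### 2.2 Graphs in a disc

The following notions are variants of the anchored graphs of [4]. A *panel* is a graph embedded in a closed disc and meeting the boundary only in vertices, called *anchors*. Every component must contain an anchor. The *pieces* of a panel are the bridges of the boundary circle. Some edges may be declared *protected*.

Consider a red panel $J$ and a blue panel $J'$ in the same disc. They may share anchors. A *joint drawing* keeps the anchors in place and draws everything else in the interior, so that no protected edge is crossed by the other colour. Its *cost* is the number of red–blue crossings; crossings within one colour are free. We write $\mathrm{jc}(J,J')$ for the least cost, which may be infinite.

An *overlay* is a joint drawing in which each colour is the image of its given embedding under a homeomorphism of the disc that fixes the boundary.

### 2.3 Flow sparsifiers

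We use the minor-based flow sparsifier for planar graphs in the following form.

**Theorem 2.2** (Englert, Gupta, Krauthgamer, Räcke, Talgam-Cohen and Talwar [7]). *There is a constant $c_0$ with the following property. Let $J$ be a planar multigraph with a set of terminals meeting every component. There is a distribution on partitions of $V(J)$ into connected parts, each containing one terminal, such that the demands*
$$\mathrm{dem}(h,h')=\mathbb E\,[\text{number of edges between the parts of $h$ and $h'$}]$$
*can be routed fractionally in $J$ with load at most $c_0$ on each edge. Such a distribution can be computed in polynomial time, with high probability.*

## 3 Breakdown of the proof of Theorem 1.3

For part (a), we cut the plane graph $H$ by nested closed curves that separate $s$ from $t$. Between two consecutive curves we perform one fold. Each fold is chosen by a minimum cut, and the curves are chosen by a shortest path.

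### 3.1 Overlaying panels

Our first result approximates the best joint drawing of two panels. It also shows that the cost is additive over pairs of pieces, up to a constant factor.

**Theorem 3.1.** *There is a constant $c_1$ with the following property. Let $J,J'$ be panels, and suppose that $k=\sum\mathrm{jc}(B,B')$ is finite, where the sum is over all pieces $B$ of $J$ and $B'$ of $J'$. Then $J,J'$ have an overlay of cost at most $c_1k$. Given $N\ge k$, one can be found with high probability in time polynomial in $N$ and the size of the panels.*

The proof occupies Sections 4 and 5. Most of the work is caused by shared anchors.

### 3.2 Stages and foldings

**Definition 3.2 (Stage).** A *stage* is a connected plane graph together with:

- two faces bounded by cycles, called the *holes*;
- marked points $\sigma$ and $\tau$, interior to edges of the first and the second hole, respectively;
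- closed discs $P,Q$ bounded by cycles, with disjoint interiors and at least two common vertices.

We require one of two positions for the first hole. Either it lies in $P$ and its boundary meets $\partial P$ in at most a vertex, or it lies outside $P\cup Q$ and $\sigma\in\partial P$. The same is required of the second hole, $Q$ and $\tau$.

The *width* of a stage is the least $w$ such that any two non-vertex points of $\partial P\cup\{\sigma\}$ are joined by a curve of length at most $w$ that stays in $P$ and avoids the holes, and likewise for $Q$ and $\tau$.

The edges inside $P$ form a red panel, and those inside $Q$ form a blue panel. If a hole lies in one of the discs, its edges are protected.

The common vertices of $P$ and $Q$ cut $\partial P$ and $\partial Q$ into *arcs*, which come in pairs. The two arcs of a pair either are the same edge or bound a region outside $P\cup Q$. We call the pair, together with this region, a *bead*.

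**Definition 3.3 (Folding).** A *folding* labels one arc of each bead *front* and the other *back*. It also labels each piece of $P$ and of $Q$ front or back, subject to two rules.

- (F1) A piece attached at an inner vertex of an arc has the label of that arc.
- (F2) The arcs or pieces containing $\sigma$ and $\tau$ are front.

Given a folding, reflect every bead whose front arc lies on $\partial Q$, so that its two arcs change places. The front arcs now bound one disc, and the back arcs bound another. By (F1), the red and the blue front pieces form two panels in the front disc, and similarly for the back. The *cost* of the folding is the sum of the two values of $\mathrm{jc}$.

A *transition* of a stage is a drawing of its graph in which the hole cycles are uncrossed and bound distinct empty faces, together with a curve from $\sigma$ to $\tau$ outside these faces. Its *cost* counts all crossings, including those on the curve.

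**Lemma 3.4.** *Suppose that a stage of width $w$ has a folding of cost $k\le N$. Given the stage and $N$, one can find with high probability a transition of cost $O(k+w)$, in time polynomial in $N$ and the size of the stage.*

We prove this in Section 6.

### 3.3 Chains of stages

Fix an embedding of $H$, and let $f=st$. A *gate* is a Jordan curve $\Gamma$ whose intersection with $H$ consists of finitely many points and whole edges. It comes with a marked point off $H$, and one of its sides is designated as its *inside*. An *initial* gate is a small loop at $s$ with empty inside. A *final* gate is a small loop at $t$ with empty outside.

Suppose that the inside of $\Gamma$ is contained in that of $\Gamma'$. Then $H[\Gamma,\Gamma']$ denotes the plane graph formed by the two gates and the part of $H$ between them. A stage *from $\Gamma$ to $\Gamma'$* is a stage on this graph whose holes are the inside of $\Gamma$ and the outside of $\Gamma'$, and whose marked points are those of the gates. A *chain* is a sequence of such stages leading from an initial gate to a final gate.

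**Theorem 3.5.** *Let $H$ be a loopless 2-connected plane graph, and let $G=H+f$. One can compute in polynomial time a set of stages such that at least one of the following holds.*

1. *The edge $f$ can be added to the given embedding with at most $4\,\mathrm{cr}(G)$ crossings.*
2. *The set contains a chain whose stages have total width $O(\mathrm{cr}(G))$ and admit foldings of total cost $O(\mathrm{cr}(G))$.*

We prove this in Section 7.

### 3.4 Proof of the main theorem

The last ingredient is proved in Section 8. Write $\mathrm{uncut}(I)$ for the optimum of a Min-UnCut instance $I$.

**Theorem 3.6.** *Given a graph $I$, one can construct in polynomial time an integer $L$ and a simple graph $G$ embedded in the torus such that*
$$L^2\,\mathrm{uncut}(I)\le\mathrm{cr}(G)<L^2\,(\mathrm{uncut}(I)+1).$$
*Any drawing of $G$ with $k$ crossings yields in polynomial time a colouring of $I$ with at most $k/L^2$ monochromatic edges. The same holds with the projective plane in place of the torus.*

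**Proof of Theorem 1.3.** (a) By Lemma 2.1 we may apply Theorem 3.5. Since $\mathrm{cr}(G)\le|E(H)|$, we can run Lemma 3.4 on every stage with $N$ a suitable constant multiple of $|E(H)|$. Form a digraph on the gates, with one arc for each transition found, weighted by its cost. If the second alternative of Theorem 3.5 holds, a shortest path from an initial gate to a final gate has length $O(\mathrm{cr}(G))$.

Follow this path, and paste the drawing built so far into the first hole of the next transition. The curves of the transitions join into one curve, which extends through the two empty loops to $s$ and $t$. Erasing the parts of the gates that are not in $H$ leaves a drawing of $G$. Its number of crossings is at most the length of the path. We output this drawing or the best insertion of $f$ into the given embedding, whichever has fewer crossings.

(b) The surface $\Sigma$ contains a punctured torus or a punctured projective plane, so one of the graphs of Theorem 3.6 embeds in it. Bipartite instances are solved directly. For any other instance, a $\rho$-approximation yields a colouring with at most $\rho(\mathrm{uncut}(I)+1)\le2\rho\,\mathrm{uncut}(I)$ monochromatic edges. ∎

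## 4 Overlaying two panels

In this section we prove Theorem 3.1, apart from one lemma on chord diagrams.

Number the anchors $1,\dots,n$ along the circle. Split each anchor $z$ into leaves, called *pins*, one for each incident half-edge. These pins form *group* $z$. The embedding orders the red pins linearly, and likewise the blue pins. Suppose that each colour carries a system of non-crossing chords between its pins.

Fix one colour. A *$z$-set* is a set of pins that contains all groups before $z$ and no pin of a group after $z$. A *$z$-prefix* is a $z$-set that is an initial segment. Let $\delta S$ be the set of chords with exactly one end in $S$, and put
$$\mathrm{dist}(S,S')=|\delta S\,\triangle\,\delta S'|.$$

**Lemma 4.1.** *There is a constant $c_2$ such that every non-crossing chord system admits a random family of maps $\psi_z$, from $z$-sets to $z$-prefixes, with the following properties. Each $\psi_z$ is monotone under inclusion, and for every $z$-set $S$ and $y$-set $S'$,*
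$$\mathbb E\,\mathrm{dist}(\psi_zS,\psi_yS')\le c_2\,\mathrm{dist}(S,S').$$

A *relation* specifies, for each red pin and each blue pin, which of the two comes first. It must respect the order of the groups, but it need not be transitive. A *shuffle* is a relation induced by a linear order that extends both given orders.

A red chord and a blue chord form an *odd pair* if the red end comes first in an odd number of the four pairs of ends. For a linear order, this says that the chords interlace.

**Corollary 4.2.** *If some relation has $m$ odd pairs, then some shuffle has at most $c_2^2m$ odd pairs.*

*Proof.* For a blue pin $h$ in group $z$, the red pins preceding it form a $z$-set $S_h$. The number of odd pairs is the sum of $\mathrm{dist}(S_h,S_{h'})$ over all blue chords $hh'$. Replace each $S_h$ by $\psi_zS_h$. For some outcome, the new relation has at most $c_2m$ odd pairs.

All the new sets are prefixes. Therefore the set of blue pins preceding a red pin grows monotonically along the red order. Repeat the operation with the colours exchanged. These sets become prefixes and still grow monotonically, so the relation is a shuffle. ∎

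**Proof of Theorem 3.1.** Suppose first that no edge is protected. Apply Theorem 2.2 independently to the two colours, with the pins as terminals. Contract every part onto its pin and discard loops. The parts are connected, so each colour becomes a system of non-crossing chords.

Fix an optimal joint drawing of each pair $B,B'$. The rotations at its anchors order the pins of $B\cup B'$. Together these orders define a relation.

If two pins of $B$ interlace with two pins of $B'$, then every path in $B$ between the former crosses every path in $B'$ between the latter. We now route the demands, as in Leighton's embedding method [13]. Each crossing is met by at most $c_0$ units of red flow and $c_0$ units of blue flow. By independence, the expected number of odd pairs is at most $c_0^2k$. Hence, with probability at least $1/2$, some shuffle has at most $c_1k$ odd pairs, where $c_1=2c_0^2c_2^2$.

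An optimal shuffle can be computed as follows. It assigns to each red pin the number of blue pins before it. This number lies in a range determined by the group, and it is nondecreasing along the red order. The contribution of a red chord depends only on the numbers at its two ends. The red chords and the pairs of consecutive red pins form an outerplanar graph. So dynamic programming over a tree decomposition of width two takes polynomial time.

Place the pins in the order of the shuffle. Draw the chords so that interlacing pairs cross once and other pairs do not cross. Undo the contractions near the pins, and reunite each group at its anchor. The result is an overlay whose cost is the number of odd pairs. Repetition gives high probability.

Finally, if there are protected edges, replace each one by more than $c_1N$ parallel copies. This does not increase $k$. In the resulting overlay some copy of each protected edge is uncrossed, and we delete the others. ∎

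## 5 Proof of Lemma 4.1

The chords cut the disc into regions. Their adjacency graph is a tree, whose distance we denote by $d$. Each prefix determines a region, namely the one at the boundary arc where the prefix ends. On prefixes, $\mathrm{dist}$ agrees with $d$.

We first map a $z$-set to a node of the tree by counting. Two random roundings then move that node to a $z$-prefix. These roundings are in the spirit of the random partitions of Lee and Naor [12].

### 5.1 Counting

Call a chord *short* if its ends are in the same group, and *long* otherwise. Let $\Pi_z=(v_0,\dots,v_\ell)$ be the tree path from the region just before group $z$ to the region just after it. Its edges $e_1,\dots,e_\ell$ are exactly the long chords at $z$. For a $z$-set $S$, put
$$A(S)=\{i:\text{the end of $e_i$ in group $z$ lies in }S\},\qquad v(S)=v_{|A(S)|}.$$
For two $z$-sets, clearly $d(v(S),v(S'))\le\mathrm{dist}(S,S')$.

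Let $\varphi_z(v)$ be the distance from $v$ to the nearest $z$-prefix. Call $v_i$ a *break* of $S$ if exactly one of $i,i+1$ belongs to $A(S)\cup\{0\}$. At a break,
$$\varphi_z(v_i)\le\text{the number of short chords in }\delta S.\tag{1}$$

For $i\in\{0,\ell\}$ the left side is zero. Otherwise, delete the short chords of $\delta S$ and consider the region that contains $v_i$. Its boundary joins the ends of $e_i$ and $e_{i+1}$ in group $z$ through short chords and arcs of the circle. Exactly one of these ends is in $S$, so an arc of the circle must occur. This proves (1).

Now let $z<y$. The $q\ge0$ chords between these two groups form their *lens*. Along $\Pi_z$ we meet first the chords that end outside the groups $z,\dots,y$, then the lens, and then the chords that end strictly between $z$ and $y$. Along $\Pi_y$ the three classes come in the opposite order, and the lens is reversed.

Let $u_0,\dots,u_q$ be the nodes of $\Pi_z$ along the lens, and let $u'_0,\dots,u'_q$ be the corresponding nodes of $\Pi_y$. If $q>0$, then $u_j=u'_j$. If $q=0$, they are the nodes between the first and the third class on the two paths. Put
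$$\chi(j)=\varphi_z(u_j)+\varphi_y(u'_j).$$

**Claim 5.1.** *Let $S$ be a $z$-set, let $S'$ be a $y$-set, and put $k=\mathrm{dist}(S,S')$. There is an index $j$ such that $d(v(S),u_j)$, $d(u_j,u'_j)$ and $d(u'_j,v(S'))$ are all at most $k$, and*
$$\min_{i\le j}\chi(i)\le6k,\qquad\min_{i\ge j}\chi(i)\le6k.$$

*Proof.* Call a chord *good* if it is not in $\delta S\triangle\delta S'$. The definitions give three facts.

- A good chord before the lens on $\Pi_z$ has its $z$-end in $S$, and a good chord after the lens does not.
- The same holds for $\Pi_y$ and $S'$.
- A good lens chord has its $z$-end in $S$ exactly when its $y$-end is not in $S'$.

Let $j$ be the number of lens chords whose $z$-end is in $S$. At most $k$ chords are not good, so the first and third distances are at most $k$. The nodes $u_j$ and $u'_j$ are separated only by chords that separate the whole group $z$ from the whole group $y$. None of those is good.

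Let $i$ be the number of lens chords before the first good lens chord whose $z$-end is outside $S$. Put $i=q$ if there is none. Then $i\le j+k$. On $\Pi_z$, the last good chord before $u_i$ has its end in $S$, and the first good chord after $u_i$ does not, whenever these chords exist. So $S$ has a break within distance $k$ of $u_i$. In the same way, $S'$ has a break within distance $k$ of $u'_i$.

No short chord of $\delta S$ or $\delta S'$ is good, so (1) gives $\chi(i)\le4k$. Since $\chi$ changes by at most 2 in one step, the first minimum is at most $6k$. The second is symmetric. ∎

### 5.2 Two roundings

**Claim 5.2.** *For every function $\chi$ on $\{0,\dots,q\}$ there is a random nondecreasing map $g$ of this set to itself that fixes $0$ and $q$ and satisfies*
$$\chi(g(j))\le\max\Big\{\min_{i\le j}\chi(i),\ \min_{i\ge j}\chi(i)\Big\},\qquad\mathbb E\,[g(j)-g(j-1)]\le9.$$

*Proof.* Assume $q\ge1$. Choose $\theta\in[0,1)$ and $\mu\in\{1,\dots,q\}$ uniformly. Let $x^+$ be the least element of $\{0\}\cup\{2^{l+\theta}:l\in\mathbb Z\}$ that is at least $x$.

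For $j<\mu$, let $g(j)$ be the least minimizer of $\chi$ among the indices at most $j^+$. For $j\ge\mu$, let it be the greatest minimizer among the indices at least $q-(q-j)^+$. Each rule is monotone, and a global minimizer separates the values of the first rule from those of the second. So $g$ is monotone. The bound on $\chi(g(j))$ is immediate.

The event $\mu=j$ contributes at most 1 to the expectation. Under the first rule, $g(j)\ne g(j-1)$ requires $j^+\ne(j-1)^+$. This has probability at most $2/j$, and the difference is at most $2j$. Thus the first rule contributes at most 4, and so does the second. ∎

**Claim 5.3.** *There is a random monotone map $\eta_z$ from $\Pi_z$ to the $z$-prefixes such that*
$$d(v_i,\eta_z(v_i))\le9\varphi_z(v_i),\qquad\mathbb E\,d(\eta_z(v_{i-1}),\eta_z(v_i))\le18.$$

*Proof.* Write $\varphi_i=\varphi_z(v_i)$, and let $N_i$ be the least $z$-prefix at distance $\varphi_i$ from $v_i$. The projections of the prefixes onto $\Pi_z$ come in monotone order. So for $i<i'$, the difference $d(v_i,S)-d(v_{i'},S)$ is nondecreasing in the prefix $S$. It follows that $N_i$ is monotone in $i$.

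Choose $\theta\in[0,1)$ uniformly, and put $U_i=\theta+\sum_{l=1}^i1/(1+\varphi_l)$. Let $w(i)$ be the least $l$ with $\lfloor U_l\rfloor=\lfloor U_i\rfloor$, and set $\eta_z(v_i)=N_{w(i)}$.

Put $D=i-w(i)$. If $\varphi_i=0$, then $D=0$. Otherwise, since $\varphi$ is 1-Lipschitz,
$$1>U_i-U_{w(i)}\ge\ln\Big(1+\frac D{1+\varphi_i}\Big),$$
and so $D\le4\varphi_i$. In both cases $d(v_i,\eta_z(v_i))\le2D+\varphi_i\le9\varphi_i$.

Finally, $w(i)\ne w(i-1)$ has probability $1/(1+\varphi_i)$. In that event the two images are at distance at most $9\varphi_{i-1}+1+9\varphi_i\le18(1+\varphi_i)$. ∎

**Proof of Lemma 4.1.** Apply Claim 5.2 to every nonempty lens. Distinct lenses meet only in end nodes, which are fixed. So these maps combine into one map $g$ of the tree, equal to the identity elsewhere and monotone on each $\Pi_z$. Choose the maps $\eta_z$ independently of $g$, and put
$$\psi_zS=\eta_z(g(v(S))).$$

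This map is monotone. The map $\eta_z\circ g$ stretches each edge of $\Pi_z$ by at most $9\cdot18=162$ in expectation, which settles the case $y=z$.

For $z<y$, take $j$ from Claim 5.1. Then
$$d\big(\eta_z(g(u_j)),\eta_y(g(u'_j))\big)\le9\chi(g(j))+k\le55k.$$
Therefore $\mathbb E\,\mathrm{dist}(\psi_zS,\psi_yS')\le162k+55k+162k$. ∎

## 6 Drawing one stage

**Proof of Lemma 3.4.** For each red piece $B$ and blue piece $B'$, run the algorithm of Theorem 3.1. Give the pair a weight equal to the cost of the overlay found, or infinity if none is found.

Encode a folding by bits. Give bit 1 to the red front pieces, the blue back pieces, and the beads whose front arc is on $\partial P$. Give bit 0 to everything else. Rule (F1) then consists of equalities between bits, and (F2) fixes two bits. A red piece and a blue piece go to the same disc exactly when their bits differ.

A minimum cut therefore finds a folding that minimizes the total weight of the pairs sharing a disc. This weight is at most $c_1k$.

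Set aside the pieces with only one anchor, and apply Theorem 3.1 to the front disc and to the back disc. The two overlays have $\kappa\le c_1^2k$ crossings in total. Put each omitted piece back as a small copy at its anchor, in a face adjacent to the boundary circle.

The holes remain empty. A hole outside the discs moves with its bead. A hole inside a disc is uncrossed and touches the boundary at most once, so it cannot contain a piece with two anchors.

It remains to draw the curve. Fix a non-vertex point $o$ on the boundary of the front disc. Let $d$, $d_{\rm red}$ and $d_{\rm blue}$ be the distances from $\sigma$ to $o$ within this disc, avoiding the holes, and counting all edges, red edges and blue edges, respectively. We claim that
$$d\le d_{\rm red}+d_{\rm blue}+2\kappa.\tag{2}$$

Turn the crossings into vertices, and shrink the holes and the outside of the disc to points. There are $d$ edge-disjoint cycles separating the face at $\sigma$ from the face at $o$. At most $2\kappa$ of them use a crossing. Each of the others has a single colour, because apart from crossings the two colours share only one vertex. At most $d_{\rm red}$ of these are red, and at most $d_{\rm blue}$ are blue. This proves (2).

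We have $d_{\rm red}\le w$. If $\sigma$ lies on the boundary or on a piece with one anchor, then also $d_{\rm blue}\le w$. Otherwise, the piece containing $\sigma$ has two anchors. Take a boundary point $o'$ that they separate from $o$, and a curve from $o$ to $o'$ crossing at most $w$ blue edges. This curve meets the piece, and the piece is crossed at most $\kappa$ times. Hence $d_{\rm blue}\le w+\kappa$.

Thus $d\le2w+3\kappa$. The same bound holds for $\tau$, and we join the two curves near $o$. ∎

## 7 Finding a cheap chain

In this section we prove Theorem 3.5. Call the given embedding of $H$ *standard*. Fix an optimal drawing $D$ of $G$, and put $k=\mathrm{cr}(G)$. We use $D$ to construct a chain, and then observe that all its stages come from a polynomial family that does not depend on $D$.

### 7.1 Cells and blocks

For each edge of $H$ that is crossed in $D$, take a ball of radius 1 in the dual $H^*$ containing its two faces. If balls of radii $r$ and $r'$ intersect, their union lies in a ball of radius $r+r'$ centred on a shortest path between the centres. Replace the two by that ball, and repeat until the balls are disjoint. Add the uncovered faces as balls of radius 0.

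We call the resulting balls *cells*. They partition the faces, and their radii sum to at most $2k$.

Let $R$ be the subgraph formed by the edges whose two faces lie in different cells. It is uncrossed in $D$. Its dual $R^*$ has the cells as vertices, and the blocks of $R$ correspond to those of $R^*$.

Choose faces $a$ at $s$ and $b$ at $t$ so that a path in $R^*$ between their cells uses as few blocks as possible, say $q$. If $q=0$, then $a$ and $b$ are at distance at most $4k$, and the first alternative of the theorem holds.

Otherwise, let $K_1,\dots,K_q$ be the corresponding blocks of $R$, in order. By minimality, $s\notin K_j$ for $j>1$ and $t\notin K_j$ for $j<q$. Let $\Phi_j$ be the face of $K_j$ that contains $f$ in $D$, and let $C_j$ be its boundary cycle.

If $s\in K_1$, then $s\in C_1$, and we choose $a$ anew as a face incident with an edge of $C_1$ at $s$. We do the same for $t$. By minimality, the sequence of blocks is unchanged.

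Each standard face $F$ of $K_j$ is bounded by a cycle. It contains exactly one cell of the dual block, and this cell is incident with all edges of $\partial F$. Write $r(F)$ for its radius. Then
$$\text{any two points of $\partial F$ are joined in $F$ by a curve of length at most $2r(F)$.}\tag{3}$$

Let $F_j^s$ and $F_j^t$ be the standard faces of $K_j$ containing $a$ and $b$. They are distinct. The faces $F_j^t$ and $F_{j+1}^s$ have the same cell.

**Claim 7.1.** *For $j>1$, the vertex $s$ and the graph $K_{j-1}-V(K_j)$ lie in one component of $H-V(K_j)$. The symmetric statement holds for $t$. Each of $F_j^s$ and $F_j^t$ has at least two vertices on $C_j$, for every $j$.*

*Proof.* The blocks $K_{j-1}$ and $K_j$ share at most one vertex, and deleting it leaves both $H$ and $K_{j-1}$ connected. After this deletion, a path from $s$ to $K_j$ must meet $\partial F_{j-1}^t$ first. This proves the first statement.

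If $s\notin K_j$, the bridge of $K_j$ containing $s$ has at least two attachments. They lie on both $\partial F_j^s$ and $C_j$. If $s\in K_j$, we use the choice of $a$. The argument for $t$ is the same. ∎

### 7.2 Gates between the blocks

Let $\Gamma^0$ be an initial gate in $a$, and let $\Gamma^q$ be a final gate in $b$.

Let $0<j<q$, and put $r=r(F_j^t)$. If $K_j$ and $K_{j+1}$ lie in one component of $R$, let $p$ be the vertex at which all paths of $R$ from $K_j$ enter $K_{j+1}$. Otherwise, ignore $p$ in what follows.

Take a minimum edge cut of $H-p$ between $\partial F_j^t-p$ and $\partial F_{j+1}^s-p$. It is traced by a Jordan curve between the two cycles that contains no vertex except possibly $p$. This curve is the gate $\Gamma^j$. By Menger's theorem, the cut edges lie on edge-disjoint paths of $H-p$ between the two cycles, one on each path.

If $p$ exists, the cut has at most $2r$ edges. Indeed, we can use a curve in the cell from $p$ to $p$ that starts and ends beside the two edges of $\partial F_{j+1}^s$ at $p$. If $p$ does not exist, some dual cycle within the cell separates the two blocks. By parity, so does a fundamental cycle of a breadth-first tree of the cell, and the cut has at most $2r+1$ edges. In both cases,
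$$\text{travelling alongside $\Gamma^j$ between two non-vertex points costs at most $2r$ crossings.}\tag{4}$$

Put $H_j=H[\Gamma^{j-1},\Gamma^j]$. In a drawing of $H_j$, call a crossing *relevant* if its edges belong to different standard faces of $K_j$.

**Claim 7.2.** *Each $H_j$ has a drawing $D_j$ in which $K_j$ is uncrossed and drawn as in $D$, both gates lie in the closure of $\Phi_j$, and no relevant crossing involves a gate. The numbers $k_j$ of relevant crossings satisfy $\sum_jk_j\le2k$.*

*Proof.* Start with $D$. Draw an initial or final gate as a small loop beside the end of $f$.

For $\Gamma^{j-1}$ with $j>1$, choose a vertex $x$ of $\partial F_{j-1}^t-p$. Draw the gate as a small cycle at $x$. If it contains $p$, stretch it to $p$ along a path of $R$. Prolong every edge cut by the gate along the rest of its Menger path, and then along $\partial F_{j-1}^t-p$ to $x$. Treat $\Gamma^j$ in the same way, using $\partial F_{j+1}^s$.

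By Claim 7.1, all of this takes place in $\Phi_j$. The edges of $R$ are uncrossed, and new crossings near vertices off $K_j$ are not relevant. The remainders of the Menger paths are edge-disjoint and lie outside $H_j$. Hence the relevant crossings are distinct crossings of $D$, on edges that lie between $K_{j-1}$ and $K_{j+1}$ in the standard embedding. An edge has this position for at most two values of $j$. ∎

### 7.3 Walking through one block

Fix $j$, and write $K,C,F^s,F^t$ without the index. A bridge of $C$ in $H_j$ is *inner* or *outer* according to its standard side of $C$. It is *near* if $D_j$ draws it in $\Phi_j$, and *far* otherwise. The gates are near, and all edges of $K$ off $C$ are far.

Apply Theorem 3.1 to the far inner bridges and the far outer bridges, with the edges of $K$ protected. We obtain an overlay $\Omega$ of cost at most $c_1k_j$, in a disc bounded by $C$. Through the two homeomorphisms of this overlay, we regard every standard face of $K$ as an open region of that disc. The inner faces partition the disc, and so do the outer faces.

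Let $F$ be a standard face with at least two vertices on $C$. Its boundary consists of edges of $C$ and of *ears*, which are paths meeting $C$ only in their ends. An ear cuts the disc in two, and the part not containing $F$ is said to be *behind* the ear.

Choose a face $\omega_t$ of the drawing of $K$ in $\Omega$ that lies in $F^t$ and has at least two vertices on $C$. Such a face exists along any ear or $C$-edge of $F^t$. Put $F_0=F^s$, and continue as follows.

- If $F_{i-1}$ does not contain $\omega_t$, let $E_i$ be its ear with $\omega_t$ behind it. Let $F_i$ be the standard face from the opposite side of $C$ that contains the interior of $E_i$.
- If $F_{i-1}$ contains $\omega_t$ but differs from $F^t$, put $F_i=F^t$.
- Stop on reaching $F^t$.

The region behind $E_{i+1}$ contains $\omega_t$ and avoids $F_i$. It is therefore properly contained in the region behind $E_i$, and the process stops with some $F_m=F^t$. Every later face from the same side of $C$ as $F_{i-1}$ lies behind $E_i$. So $F_0,\dots,F_m$ are distinct. They alternate between inner and outer, and consecutive ones intersect in $\Omega$.

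### 7.4 Reading off the foldings

Consider $X=F_{i-1}$ and $Y=F_i$. Their ears do not cross in $\Omega$. Hence $\omega=X\cap Y$ is a single face of $K$ in $\Omega$, bounded by ears and edges of $C$. Its vertices on $C$ are exactly the common vertices of $X$ and $Y$, and there are at least two of them.

Thus $\partial\omega$ contains one arc of each bead of the pair $X,Y$. Label that arc back and the other one front. Label a piece of $X$ or $Y$ back if it is far and $\Omega$ draws it in $\omega$. Label all other pieces front.

**Claim 7.3.** *These labels satisfy (F1). The total cost of the labellings for $i=1,\dots,m$ is at most $(c_1+1)k_j$.*

*Proof.* A back arc with an inner vertex is an ear. A piece attached at such a vertex is far and starts inside $\omega$. It stays there, because $K$ is uncrossed. The inner vertices of a front arc lie strictly behind the corresponding back arc, so no piece in $\omega$ is attached to them. This proves (F1).

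The restriction of $\Omega$ to $\omega$ is a joint drawing of the back pieces.

The anchors of the near pieces lie on $C$, in the same cyclic order as on the front cycle. So $D_j$ provides a joint drawing of the near pieces in the front disc. Any other front piece lies behind a back arc in $\Omega$, and hence has all its anchors on one front arc. The other colour has no anchor inside that arc. We draw the piece close to the arc at no cost.

Every crossing counted here is a crossing of $\Omega$ or of $D_j$ between an edge in $F_{i-1}$ and an edge in $F_i$. None is counted for two values of $i$. ∎

### 7.5 Gates within a block

For $0<i<m$, the face $F_i$ belongs to two consecutive pairs. We now divide it between them.

The face $F_{i+1}$ lies behind an ear of $F_{i-1}$. This ear lies in $F_i$, since $F_i$ is connected and meets both faces. So the ear is a back arc of the pair $F_{i-1},F_i$. In the standard embedding its bead contains $F_{i+1}$. Call this the *exit bead*, and let $A'\subset\partial F_i$ be its front arc.

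Symmetrically, the pair $F_i,F_{i+1}$ has an *entry bead* that contains $F_{i-1}$, with front arc $A\subset\partial F_i$.

The part of the sphere outside $F_i$ and the exit bead is connected. It contains $F_{i-1}$ and avoids $F_i$ and $F_{i+1}$, so it lies in the entry bead. In particular,
$$A\cup A'=\partial F_i.\tag{5}$$

Let $\gamma_i$ be a shortest curve through $F_i$ between the ends of $A$. By (3), its length is at most $2r(F_i)$. Together with the back arc of the entry bead it forms a gate $\Gamma_i$, whose inside contains that bead. We put the marked point on $\gamma_i$.

The curve $\gamma_i$ cuts $F_i$ into a closed disc $F_i^-$ bounded by $A\cup\gamma_i$ and a second closed disc $F_i^+$. Put $\Gamma_0=\Gamma^{j-1}$ and $\Gamma_m=\Gamma^j$. Let $F_0^+$ and $F_m^-$ be the closures of $F_0$ and $F_m$.

The containment that gave (5) also shows that the gates are nested. For $1\le i\le m$, the discs $F_{i-1}^+$ and $F_i^-$ have the same common vertices as $F_{i-1}$ and $F_i$. They define a stage from $\Gamma_{i-1}$ to $\Gamma_i$.

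**Claim 7.4.** *This stage has a folding whose cost is at most that of the labelling in Section 7.4. Its width is at most $4\max\{r(F_{i-1}),r(F_i)\}$.*

*Proof.* Let the arcs and pieces inherit their labels. Consider a face $F_i$ that was divided.

By planar duality and Menger's theorem, the edges cut by $\gamma_i$ lie on edge-disjoint paths through the interior of $F_i$, one on each path. Each path joins an inner vertex of $A$ to a vertex of $\partial F_i\setminus A$. By (5), the latter is an inner vertex of $A'$. So every piece cut by $\gamma_i$ is front in both labellings that involve $F_i$.

In both stages, $\gamma_i$ replaces all or part of a front arc. Hence (F1) still holds. Rule (F2) holds too, since each marked point lies on some $\gamma_i$ or on a near piece.

In the joint drawing of the front disc, prolong each cut edge along the discarded half of its path. Then continue beside the front arc to the new anchor of the edge. The other colour has no anchor inside that arc, so the cost does not increase.

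For the width, take a curve from (3). If it meets the gate, replace its portion between the first and last meeting by a route alongside the gate. This adds at most $2r$ crossings, where $r$ is the radius of the cell, by (4) or by the length of $\gamma_i$. To reach a point of the gate itself, take a curve of length at most $2r$ in the cell to a point beyond the gate. Stop at its first meeting with the gate, and continue alongside the gate. ∎

**Proof of Theorem 3.5.** Concatenate the stages of all $q$ blocks. By Claims 7.2–7.4, they have foldings of total cost at most $2(c_1+1)k$. Each cell serves at most two stages, so the total width is at most $16k$.

It remains to list the candidate stages without knowing $D$. Let $X$ and $X'$ be two cells of one dual block. The standard face of that block containing $X$ consists of the faces of $H$ outside the component of $H^*-X$ that contains $X'$. So it is determined by two balls.

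Fix a rule for breaking ties among cuts and curves, and for placing marked points. Every gate of our chain is then determined by three balls and at most one vertex, or by one of the faces $a,b$. Every stage is determined by its two gates and two balls. There are polynomially many such data. We carry out the construction for all of them and keep the results that are stages. ∎

## 8 Encoding Min-UnCut on a surface

We use weighted edges, where a crossing costs the product of the two weights. As in [4], replacing each edge of weight $w$ by $w$ paths of length two gives a simple graph with the same crossing number. A drawing of that graph yields a weighted drawing of no greater cost, by successively redrawing each bundle along its cheapest path.

Placing chords on the two sides of a fixed cycle is a cut problem on their interlacement graph [1]. We show that the chord systems which embed in the torus, or in the projective plane, can already express every Min-UnCut instance.

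**Proof of Theorem 3.6.** Let $I$ have vertices $1,\dots,n$ and $m\ge1$ edges. Put $T=4m-1$.

*Construction.* Take a horizontal path and divide it into $T$ *rows*. Each row has $2n$ *sites*, and each site has six consecutive vertices $p_1,\dots,p_6$. A *closing edge* between the ends of the path makes it a cycle $C$. We add three kinds of chords.

- Each site has an *upper lock* $p_1p_4$ and a *lower lock* $p_3p_6$. Its *lower port* is $p_2$, and its *upper port* is $p_5$.
- For $1\le t<T$, *band chords* join the $i$-th site of row $t$ to the $(2n+1-i)$-th site of row $t+1$. They use upper ports if $t$ is odd and lower ports if $t$ is even. They link the sites into $2n$ *wires*. Since $T$ is odd, wire $i$ contains the $i$-th sites of rows $1$ and $T$.
- For $1\le i\le n$, a *return chord* joins the lower port of wire $i$ in row $1$ to the upper port of wire $\bar\imath$ in row $T$. For the torus we put $\bar\imath=n+i$. For the projective plane we put $\bar\imath=2n+1-i$.

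Let $N$ be the number of band and return chords. Put $L=N^2$ and $W=(m+1)L^2$. The edges of $C$ and the locks have weight $W$.

If the $l$-th edge of $I$ is $ij$, consider the sites of the wires $i$ and $\bar\jmath$ in row $4l-2$. Give weight $L$ to the band chord arriving from the left at the later site, and to the band chord leaving to the right from the earlier site. These two chords interlace, and one is upper and the other lower. Chords of weight $L$ belonging to different edges of $I$ do not interlace. All remaining chords have weight 1.

*Embedding.* Without the closing edge and the return chords, the graph is plane when the upper chords are drawn above the path and the lower chords below it. Around the outer face we meet, in this order:

1. the left end of the path;
2. the upper ports of the wires $n+1,\dots,2n$ in row $T$;
3. the right end of the path;
4. the lower ports of the wires $n,\dots,1$ in row $1$.

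If $\bar\imath=2n+1-i$, the missing edges join antipodal points of this cyclic list, so they pass through one crosscap. If $\bar\imath=n+i$, the return chords nest around the left end in the plane, and the closing edge uses one handle.

*Crossing number.* Suppose that $C$ and the locks are uncrossed. At each site, the lower-port chord interlaces with the upper lock, the two locks interlace, and the lower lock interlaces with the upper-port chord. So the upper-port chord is on the same side of $C$ as the upper lock, and the lower-port chord is on the opposite side.

It follows that all upper locks of wire $i$ lie on one side $x(i)\in\{0,1\}$. The return chords force $x(\bar\imath)\ne x(i)$. Conversely, every colouring $x$ of $\{1,\dots,n\}$ determines sides for all chords in this way.

The two chords of weight $L$ for an edge $ij$ are on the same side exactly when $x(i)\ne x(\bar\jmath)$, that is, when $x(i)=x(j)$. In that case they must cross. Hence a drawing of cost $k<W$ gives a colouring with at most $k/L^2$ monochromatic edges. If $k\ge W$, every colouring meets this bound.

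Finally, take an optimal colouring and draw the chords on their prescribed sides, so that only interlacing chords cross, and only once. Monochromatic edges contribute $L^2\,\mathrm{uncut}(I)$. There are fewer than $N^2$ other crossings, each of cost at most $L$, so together they cost less than $L^2$. ∎

## 9 Concluding remarks

**The weight of the extra edge.** The toroidal graph of Section 8 becomes planar when its closing edge is deleted. So the hardness also holds for weighted near-planar graphs and for apex graphs. In the other direction, Theorem 1.3(a) gives ratio $O(w)$ when the extra edge has weight $w$ and the other weights are polynomially bounded integers: draw all $w$ copies along one route.

**Several extra edges.** We do not know whether a planar graph plus $k$ edges admits a ratio that depends only on $k$. Section 7 relies on the linear order of the gates between $s$ and $t$, and this order is lost already for two edges.

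**The constants.** The constant in Theorem 1.3(a) is large, and we have not tried to reduce it. Our results do not exclude an approximation scheme for near-planar graphs. For a fixed surface, they also leave open how slowly the ratio can grow with $\Delta$.
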